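\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mb}{\mathbf}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nonlocal quartic interactions and the order of the magnetic transition in a model for perovskite manganites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-component Ginzburg-Landau model with quartic vertex $\lambda_0(k^2+m^2)^{-\sigma}$ [Phys. Rev. E {\bf 92}, 012123 (2015)] has been the subject of a Comment, which assigns it to the standard $\Phi^4$ universality class for every $m>0$, and of a Reply, which finds new critical exponents when $m^{-1}$ is large compared with the lattice constant. We treat the model on a lattice, without approximation, for $-1\le\sigma<0$ and $d\ge3$. For every $n$, every $\lambda_0>0$ and all sufficiently small $m$, we prove that the transition is of first order: the magnetization jumps from zero, and the susceptibility is bounded throughout the paramagnetic phase. The model therefore does leave the standard class, but it has no paramagnetic-to-ferromagnetic critical point in this regime. In the weak-coupling limit we also obtain the exact free energy and the threshold for the jump. At that threshold, in three dimensions, the limiting order-parameter exponent is $\beta=(1+\sigma)/(1-2\sigma)$ for $-1/2<\sigma<-1/4$.
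\end{abstract}
\maketitle

In Ref.\ \cite{Singh15b}, Singh, Dutta and Nandy proposed the Hamiltonian
\beq
H=\int\frac{d^dk}{(2\pi)^d}\left[\frac{c_0\mb k^2+r_0}{2}|\phi(\mb k)|^2+\frac{\lambda_0}{(\mb k^2+m^2)^{\sigma}}|\rho(\mb k)|^2\right]
\label{eq:H}
\eeq
for the magnetic transition of perovskite manganites. Here $\phi$ has $n$ components, $\rho(\mb x)=|\phi(\mb x)|^2$, and the lattice supplies a cutoff $\Lambda$. A one-loop renormalization-group (RG) calculation about $d_c=4+2\sigma$ gave exponents that vary with $\sigma$ and $m/\Lambda$, and that become tricritical at $\sigma=-1/2$ in three dimensions.

Diehl \cite{Diehl16} objected that the interaction decays exponentially for any $m>0$, so that the critical behavior must be that of the standard $\Phi^4$ model. In their Reply \cite{Reply}, the authors maintained that the two models differ when $m\ll\Lambda$. Both arguments presuppose a critical point. Since then, the case $\sigma=1$, $n=1$ has been studied with a truncated functional RG \cite{Goll18}. Standard critical behavior has also been proved in $d=4$ for a polymer model that corresponds to $n=0$, $\sigma=-1$, weak coupling and large $m$ \cite{BSW17}. We know of no nonperturbative result at finite $n$ in the disputed regime $m\ll\Lambda$. Here we determine the nature of the transition in that regime for $-1\le\sigma<0$. This range contains every negative $\sigma$ for which $d_c\ge3$.

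We implement the cutoff by a periodic cubic lattice of unit spacing with $V=L^d$ sites, $d\ge3$. Thus $\mb k^2$ becomes $\omega(\mb k)=2\sum_i(1-\cos k_i)$, the symbol of the lattice Laplacian $-\Delta$. We scale $c_0$ to $1$ and write $r=r_0$, $\lambda=\lambda_0$ and $s=-\sigma\in(0,1]$. Separating the zero-momentum vertex $g=\lambda m^{2s}$ gives
\beq
H=E(\phi,\rho)+\sum_x\Big(\frac r2\rho_x+g\rho_x^2\Big),\qquad
E(\phi,\zeta)=\frac12(\phi,-\Delta\phi)+\lambda(\zeta,\cL\zeta),
\label{eq:Hlat}
\eeq
where $\cL=(m^2-\Delta)^s-m^{2s}$. For $m\le1$ its symbol satisfies
\beq
b\,\omega\le\cL(\mb k)\le\omega^s\le4d,\qquad b=s(1+4d)^{s-1}.
\label{eq:L}
\eeq

The functions $f_L(r)=-V^{-1}\ln Z$ are concave and locally bounded uniformly in $L$. We let $L\to\infty$ along any sequence of multiples of four on which they converge, and call the limit $f$. This limit is always taken first. A bar denotes a spatial average, $|x|$ is the graph distance from the origin, and $\int_{\mb k}$ is the normalized integral over the Brillouin zone. The observables are
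\[
G(x)=\av{\phi^1_0\phi^1_x},\qquad \chi=\limsup_L\sum_xG(x),\qquad M^2=\liminf_L\av{|\bar\phi|^2}.
\]
Since $g>0$, Landau theory predicts a continuous transition. We shall prove instead the following two statements, both for all $d\ge3$, $n\ge1$ and $-1\le\sigma<0$.

\medskip
(A) {\em Fix any $\lambda>0$, and put $\ell=\ln(1/g)$ and $\theta=1/(2d+2)$. There are $m_0,c,C>0$ such that, for $0<m<m_0$, the derivative of $f$ is discontinuous at a point
\beq
r_t=-[2+o(1)]\sqrt{g\ell},
\label{eq:rt}
\eeq
where $o(1)$ refers to $m\to0$. For every $r<r_t$,
\beq
M^2\ge\big[\tfrac12-o(1)\big]\sqrt{\ell/g},
\label{eq:M}
\eeq
with asymptotic equality immediately below $r_t$. For every $r>r_t$ and all large $L$,
\beq
0\le G(x)\le C\exp(-c|x|^{\theta}).
\label{eq:G}
\eeq
In particular, $M=0$ for $r>r_t$, and $\chi$ is bounded there uniformly in $r$ and $m$.}

\medskip
(B) {\em Put $m^{2s}=v\lambda$ and $r=\tau\lambda$, and let $\lambda\to0$ at fixed $v>0$. Then $f\to f_0+\min_{u\ge0}U_\tau(u)$, where $f_0=\frac n2\int_{\mb k}\ln(\omega/2\pi)$ and
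\beq
U_\tau(u)=\frac\tau2u+vu^2+\frac12\int_{\mb k}\ln(1+8uq),\qquad q=\omega^{-1-\sigma}.
\label{eq:U}
\eeq
Where the minimizer is unique, $\lambda M^2$ converges to it. If
\beq
v<v_t=16\int_{\mb k}q^2\ \in(0,\infty],
\label{eq:vt}
\eeq
then $f'$ and $M$ have a jump for all sufficiently small $\lambda>0$, and the jump of $\lambda M^2$ has a positive limit. If $v\ge v_t$, the limit of $\lambda M^2$ is continuous in $\tau$.}
\medskip

The starting point is that $E$ is reflection positive when $\phi$ and $\zeta$ are regarded as independent spins. Let $\Theta$ be a reflection in planes that bisect bonds and cut the torus in half. For $s<1$ and $x\ne y$,
\[
-\cL_{xy}=\frac{\sin\pi s}{\pi}\int_0^\infty dz\,z^s\,(m^2+z-\Delta)^{-1}_{xy}.
\]
The resolvent is the covariance of a nearest-neighbor Gaussian ferromagnet, which is reflection positive. Hence the matrix $-\cL_{x,\Theta y}$, with $x,y$ in one half, is positive semidefinite. The same is evident for $\Delta_{x,\Theta y}$, which also covers $s=1$. Therefore $-E=X+\Theta X+\sum_iY_i\,\Theta Y_i$, with real functions $X,Y_i$ of the spins in one half.

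This form implies the chessboard estimate \cite{FILS78,Biskup09}, which we use in two versions. First, for finite positive measures $\mu^{(x)}$ on the spin space $\mathbb R^n\times\mathbb R$,
\beq
\int e^{-E}\prod_xd\mu^{(x)}(\phi_x,\zeta_x)\le\prod_x\|\mu^{(x)}\|,\qquad
\|\mu\|=\Big[\int e^{-E}\prod_xd\mu(\phi_x,\zeta_x)\Big]^{1/V}.
\label{eq:chess}
\eeq
Second, tile the torus by $N$ congruent boxes, an even number in each direction, and consider a reflection-symmetric event in a box. The Gibbs probability that it occurs in $j$ given boxes is at most the power $j/N$ of the probability that it occurs in all of them.

The quantity $\|\mu\|$ is monotone and homogeneous in $\mu$. It is unchanged when $\mu$ is translated in spin space, because $E$ involves only differences of spins. Expanding the product in its definition and applying (\ref{eq:chess}) to each term gives
\beq
\|\mu+\mu'\|\le\|\mu\|+\|\mu'\|,\qquad \|\mu*\nu\|\le|\nu|\,\|\mu\|,
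\label{eq:norm}
\eeq
where $|\nu|$ is the total mass of a positive measure $\nu$. Our model has $Z=\|\mu_0\|^V$, with
\[
d\mu_0=e^{-r\zeta/2-g\zeta^2}\,\delta(\zeta-|\phi|^2)\,d^n\phi\,d\zeta .
\]

Translating $\mu_0$ by $(h_x,h'_x)$ at site $x$ in (\ref{eq:chess}) yields Gaussian domination \cite{FSS76} for the field and for its square:
\[
\av{e^{(h,\Delta\phi)-2\lambda(h',\cL\rho)}}\le e^{E(h,h')}.
\]
Put $\tilde\phi=\phi-\bar\phi$ and $I_L=V^{-1}\sum_{\mb k\ne0}\omega^{-1}$, which is bounded for $d\ge3$. Choosing one component of $\Delta h$, or else $-2\lambda\cL h'$, equal to $\alpha(\delta_x-1/V)$, we find
\[
\av{e^{\alpha\tilde\phi^i_x}}\le e^{\alpha^2I_L/2},\qquad \av{e^{\alpha(\rho_x-\bar\rho)}}\le e^{\alpha^2I_L/(4\lambda b)}.
\]
Consequently, for all $r$,
\beq
\av{|\tilde\phi_x|^4}\le C_{d,n},\qquad \av{(\rho_x-\bar\rho)^2}\le \frac{I_L}{2\lambda b}.
\label{eq:IR}
\eeq

The average $\bar\rho$ is controlled by the identity $\av{e^{\alpha V\bar\rho/2}}=e^{V[f_L(r)-f_L(r-\alpha)]}$. By the exponential Chebyshev inequality, $\bar\rho$ concentrates between the two one-sided derivatives of $2f$, with tails exponentially small in $V$. In particular, wherever $f$ is differentiable, $\bar\rho$ converges in mean square to the nonincreasing function $R(r)=2f'(r)$. We shall also use the Gibbs-Bogoliubov inequalities for a trial Hamiltonian $H'$,
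\beq
-\ln Z'+\av{H-H'}\le-\ln Z\le-\ln Z'+\av{H-H'}'.
\label{eq:GB}
\eeq

We now prove (A), beginning with the jump. Until that proof is complete, $c$ and $C$ denote positive constants that depend only on $d,n,\sigma,\lambda$, and $m$ is sufficiently small. For fixed $\alpha>0$ and all $\phi'\in\mathbb R^n$, $R\ge0$,
\[
\int d^n\phi\;e^{-|\phi-\phi'|^2/2-\alpha(|\phi|^2-R)^2}\le C_\alpha(1+R)^{-1/2}.
\]
Indeed, the integral of the Gaussian factor over any sphere is bounded by a constant. The radial integral is then estimated with $(|\phi|^2-R)^2\ge\max(Rz^2,z^4)$, where $z=|\phi|-\sqrt R$. Now take $H'=\frac12(\phi,-\Delta\phi)+\alpha\sum_x(\rho_x-R)^2$. Keeping only the bonds of a spanning tree and integrating from the leaves to the root, we obtain for large $L$
\beq
Z'\le\big[2C_\alpha(1+R)^{-1/2}\big]^V.
\label{eq:shell}
\eeq
Use this $H'$ in the left inequality of (\ref{eq:GB}), with $\alpha=1$ and $R=R(r)$. Since $\cL\ge0$, and $\av{(\rho_x-R)^2}\le C$ by (\ref{eq:IR}), we get
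\beq
f(r)\ge W_r(R(r))-C,\qquad W_r(R)=\frac r2R+gR^2+\frac12\ln(1+R).
\label{eq:W}
\eeq

For the opposite bound take any $R\ge0$, and restrict $\phi^1_x$ to $[\sqrt R,\sqrt{R+1}]$ and the other components to $[0,1]$. This set has volume at least $\frac12(1+R)^{-1/2}$ per site. On it $R\le\rho_x\le R+n$ and $E\le CV$. Hence
\beq
f_L(r)\le W_r(R)+C(1+|r|+gR).
\label{eq:box}
\eeq
For $|r|\le1$ every minimizer of $W_r$ has $gR\le1/4$. Therefore, in this range and at points of differentiability,
\beq
W_r(R(r))\le\min_{R\ge0}W_r(R)+C_1\le C_1 .
\label{eq:nearmin}
\eeq
Taking $R=0$ in (\ref{eq:box}) also gives $\|\mu_0\|\ge1/C_2$ for $|r|\le1$. The constants $C_1$ and $C_2$ do not depend on $m$.

The logarithm in $W_r$ is the entropy lost by the amplitude mode, which the nonlocal vertex stiffens as $\rho$ grows. It forbids an entire interval of values of $R(r)$. Put $\kappa=3\sqrt{g\ell}$ and $R_0=e^{2C_1+2}$. For $r\ge-\kappa$,
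\[
W_r(R)\ge\tfrac12\ln(1+R)-\tfrac12\kappa R .
\]
The right side is concave, and it exceeds $C_1$ both at $R=R_0$ and at $R=g^{-1/2}$. Thus $R(r)\notin[R_0,g^{-1/2}]$ for $-\kappa\le r\le1$.

To see on which side of this interval $R(r)$ lies, write $r=-z\sqrt{g\ell}$ with $0\le z\le3$. Then
\[
W_r(R)=g(R-R_*)^2-\frac{z^2\ell}{16}+\frac12\ln(1+R),\qquad R_*=\frac z4\sqrt{\ell/g}.
\]
Fix $\varepsilon\in(0,1)$. If $z\le2-\varepsilon$, then $W_r(R)\ge(4-z^2)\ell/16>C_1$ for all $R\ge g^{-1/2}$, so $R(r)<R_0$. If $z\ge2+\varepsilon$, then $W_r(R_*)=(4-z^2)\ell/16+O(\ln\ell)\to-\infty$, whereas $W_r\ge-o(1)$ on $[0,R_0]$. In that case (\ref{eq:nearmin}) forces $R(r)>g^{-1/2}$. The monotone function $R(r)$ therefore jumps over $[R_0,g^{-1/2}]$ at a single point $r_t$, which obeys (\ref{eq:rt}).

For $-\kappa\le r<r_t$, comparison with $W_r(R_*)$ in (\ref{eq:nearmin}) gives $g(R(r)-R_*)^2=O(\ln\ell)$. Since $gR_*^2$ is of order $\ell$, it follows that $R(r)/R_*\to1$. Moreover $\av{|\bar\phi|^2}=\av{\bar\rho}-\av{|\tilde\phi_0|^2}$, and the last term is bounded by (\ref{eq:IR}). Monotonicity of $\av{\bar\rho}$ in $r$ now gives (\ref{eq:M}) for all $r<r_t$, with asymptotic equality as $r\uparrow r_t$.

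A jump alone does not settle the dispute, since a continuous ordering transition might still occur at some $r>r_t$. To exclude this we apply the chessboard estimate inside the random-walk representation of Ref.\ \cite{BFS82}. Let $\nu_j$ be the law of a sum of $j$ independent exponential times of rate $2d+\kappa$, with $\nu_0=\delta_0$. Let $\mu_j$ be the measure on pairs $(\phi,\zeta)$ defined by
\beq
d\mu_j=e^{\kappa t-r\zeta/2-g\zeta^2}\,d^n\phi\,d\nu_j(t),\qquad \zeta=|\phi|^2+2t.
\label{eq:muj}
\eeq
For any bounded measurable function $F$ of the densities, the representation reads
\beq
Z\av{\phi^1_0\phi^1_xF(\rho)}=\sum_{w:0\to x}(2d+\kappa)^{-|w|-1}\int e^{-E(\phi,\zeta)}F(\zeta)\prod_yd\mu_{j_y}(\phi_y,\zeta_y).
\label{eq:walk}
\eeq
The sum runs over nearest-neighbor walks $w$, with $|w|$ steps and $j_y$ visits to $y$.

To verify (\ref{eq:walk}), view its left side as the integral of $\phi^1_0\phi^1_x\Psi(\rho)$, with $\Psi$ bounded, against the Gaussian weight of covariance $(\kappa-\Delta)^{-1}$. The right side is the walk average of the integral of $\Psi(\rho+2t)$ against the same weight. For $\Psi=e^{-(a,\rho)}$ with $a\ge0$, their equality is the Neumann series of $(\kappa+2a-\Delta)^{-1}$. Uniqueness of Laplace transforms gives the general case.

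The exponent in (\ref{eq:muj}) satisfies
\beq
\kappa t-\frac r2\zeta-g\zeta^2\le-\frac r2|\phi|^2-g|\phi|^4+(\kappa-r)t-4gt^2,
\label{eq:exp}
\eeq
so $\mu_j$ is dominated by a mixture of translates of $\mu_0$. Equations (\ref{eq:walk}) and (\ref{eq:exp}) hold for any positive value of $\kappa$. If $r>0$ we may take $\kappa=r$. Then (\ref{eq:norm}) gives $\|\mu_j\|\le\|\mu_0\|$, and (\ref{eq:chess}) gives
\beq
0\le G(x)\le(r-\Delta)^{-1}_{0x}\qquad(r>0).
\label{eq:free}
\eeq
This proves (\ref{eq:G}) for $r\ge1$. The lower bound $G\ge0$ follows from (\ref{eq:walk}) for all $r$.

Since $r_t<0$, the remaining range $r_t<r\le1$ requires a strict improvement of this estimate. We return to $\kappa=3\sqrt{g\ell}$, so that $\kappa-r\le2\kappa$. Because $2\kappa t-4gt^2\le\kappa^2/(4g)\le3\ell$, Eqs.\ (\ref{eq:exp}) and (\ref{eq:norm}) give
\beq
\|\mu_j\|\le e^{3\ell}\|\mu_0\|.
\label{eq:high}
\eeq
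Put $K=g^{-1/4}$, and note that $\kappa K\to0$. Call a site {\em low} if its density ($\rho$ or $\zeta$) is at most $K$, and {\em high} otherwise. Let $\mu_j^<$ be the restriction of $\mu_j$ to $\zeta\le K$. We claim that there is a $p>0$, independent of $m$, such that
\beq
\|\mu_j^<\|\le e^{-p/3}\|\mu_0\|\qquad\text{for all }j\ge1.
\label{eq:gain}
\eeq

The reason is that the waiting time $t$ smears the constraint $\zeta=|\phi|^2$. Let $\mu_K^{\rm Leb}$ be Lebesgue measure on the set $|\phi|^2\le\zeta\le K$. By (\ref{eq:L}) and integration along a spanning tree, for large $L$,
\[
\|\mu_K^{\rm Leb}\|\le C_3=2(2\pi)^{n/2}\big(\pi/(\lambda b)\big)^{1/2}.
\]
Set $A=C_2C_3$ and $p=2dAe^{-(2d+1)A}<1$. For $\kappa\le1$, the density of $\nu_1$ is at least $p/A$ on $[0,A]$. Convolving with $\nu_{j-1}$, we can therefore split $\nu_j$ into two positive parts, one of mass $1-p$ and one with density at most $p/A$.

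On the support of $\mu_j^<$ we have $t\le K/2$. By (\ref{eq:exp}) and (\ref{eq:norm}), the first part of $\nu_j$ contributes a measure of norm at most $(1-p)e^{\kappa K}\|\mu_0\|$. By (\ref{eq:muj}), the second part contributes a measure dominated by $e^{\kappa K}p\,\mu_K^{\rm Leb}/(2A)$. Its norm is at most $e^{\kappa K}p/(2C_2)\le\frac12pe^{\kappa K}\|\mu_0\|$. Adding the two bounds gives $\|\mu_j^<\|\le(1-p/2)e^{\kappa K}\|\mu_0\|$, which proves (\ref{eq:gain}).

A walk thus pays a fixed price at each low site that it visits. Put $\delta=\ell^{-2}$. Let $F$ be the indicator of the event that every connected set $S\ni0$ with $|S|>|x|$ contains at most $\delta|S|$ high sites. The set of sites visited by a walk from $0$ to $x$ is such an $S$. When $F=1$, its high sites can be chosen in at most $(e/\delta)^{\delta|S|}$ ways. For each choice we apply (\ref{eq:chess}), using (\ref{eq:high}) at the high sites of $S$ and (\ref{eq:gain}) at its low sites. The integral in (\ref{eq:walk}) is then at most
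\[
Z\exp\Big\{|S|\Big[\delta\ln\frac e\delta+3\ell\delta-(1-\delta)\frac p3\Big]\Big\}\le Ze^{-p|x|/4}.
\]
The remaining sum over walks equals $(\kappa-\Delta)^{-1}_{0x}\le I_L+1/(\kappa V)$. Hence, for large $L$,
\beq
\av{\phi^1_0\phi^1_xF}\le Ce^{-p|x|/4}.
\label{eq:good}
\eeq

It remains to show that $F=0$ is improbable, uniformly as $r\downarrow r_t$. Call a bond {\em mixed} if exactly one of its ends is high. The bonds fall into $2d$ classes, according to direction and parity, and each class tiles the torus by dominoes. If all dominoes of one tiling are mixed, then $K$ lies between the two densities on each domino. By (\ref{eq:L}) this implies
\[
\lambda(\rho,\cL\rho)\ge\lambda b\sum_y(\rho_y-K)^2 .
\]
Also $-r\rho_y/2\le\kappa\rho_y/2\le C+\frac12\lambda b(\rho_y-K)^2$. We apply (\ref{eq:shell}) with $\alpha=\lambda b/2$ and $R=K$, and use $Z\ge C_2^{-V}$. The event that all these dominoes are mixed then has probability at most $(CK^{-1/2})^V$. Among any $j$ bonds, at least $j/(2d)$ belong to one tiling. The second version of the chessboard estimate gives
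\beq
P(\text{$j$ given bonds are all mixed})\le(CK^{-1/2})^{j/d}\le e^{-c_1\ell j},\qquad c_1=\frac1{9d}.
\label{eq:mixed}
\eeq

Cut the torus open into a cube $Q$ by ignoring the wrap-around bonds. A {\em droplet} is a nonempty set $D\subset Q$ with $|D|\le V/2$ such that $D$ and $Q\setminus D$ are connected and all bonds of its boundary $\partial D$ in $Q$ are mixed. We need two geometric facts about the shape of such a set. The isoperimetric inequality for the cube \cite{BL91} states that $|\partial D|\ge|D|^{1-1/d}$, so $|D|\le j^2$ if $|\partial D|=j$. Furthermore, $\partial D$ is a minimal cutset, and so it is connected when bonds on a common plaquette are regarded as adjacent \cite{Timar13}. Hence there are at most $C^j$ possible droplets with $|\partial D|=j$ that contain a given site.

In every configuration the droplets cover either all high sites or all low sites. To see this, take a cluster $B$ of high sites in $Q$ and a component $D$ of $Q\setminus B$. Both $D$ and $Q\setminus D$ are connected, and all bonds between them are mixed. So either $D$ or $Q\setminus D\supset B$ is a droplet. If some cluster $B$ lies in no droplet, then every component of $Q\setminus B$ is a droplet, and these components contain all low sites.

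Let $\Omega_N$ be the event that some connected set $S\ni0$ of $N$ sites of the torus has more than $\delta N$ sites covered by droplets. The preceding alternative shows that
\beq
\{F=0\}\subset\{\bar\rho>K/2\}\cup\bigcup_{|x|<N\le V}\Omega_N .
\label{eq:incl}
\eeq
Indeed, if all high sites are covered, then $F=0$ implies one of the $\Omega_N$. If all low sites are covered and $\Omega_V$ fails, then more than half of the sites are high.

We estimate $P(\Omega_N)$ by a counting argument of the kind used for greedy lattice animals \cite{CGGK93}. Since $\sum_j1/(2j^2)<1$, on $\Omega_N$ there is a $j$ such that more than $\delta N/(2j^2)$ sites of $S$ lie in droplets with $|\partial D|=j$. From these sites we can select
\[
k_j=\Big\lceil\frac{\delta N}{2\cdot5^d\,j^{2d+2}}\Big\rceil
\]
at mutual distances greater than $2j^2$. Their droplets have disjoint boundaries. Order the selected sites along a tour of a spanning tree of $S$, starting from $0$. Their successive displacements have total length at most $2N$. The number of possible selections, over all $S$, is therefore at most
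\[
2^{dk_j}\binom{2N+dk_j}{dk_j}\le(CN/k_j)^{dk_j}.
\]
Now $(CN/k_j)^d\le\ell^{2d}C^j$ and $jk_j\ge c(\delta N)^\theta$, while $\ell\delta^\theta\to\infty$. With (\ref{eq:mixed}) we obtain, for small $m$,
\beq
P(\Omega_N)\le\sum_{j\ge1}\big[\ell^{2d}C^je^{-c_1\ell j}\big]^{k_j}
\le\sum_{j\ge1}e^{-c_1\ell j/4}\,e^{-c_1\ell jk_j/4}\le e^{-N^\theta}.
\label{eq:animal}
\eeq

For $r>r_t$ both one-sided derivatives of $2f$ are at most $R_0$. Hence $P(\bar\rho>K/2)$ is exponentially small in $V$, and $\av{\rho_0^2}\le C$ by (\ref{eq:IR}). The Schwarz inequality, together with (\ref{eq:incl}) and (\ref{eq:animal}), gives for large $L$
\[
\av{\phi^1_0\phi^1_x(1-F)}\le\av{\rho_0^2}^{1/2}P(F=0)^{1/2}\le Ce^{-c|x|^\theta}.
\]
Adding (\ref{eq:good}) yields (\ref{eq:G}). This completes the proof of (A).

We turn to (B), where $g=v\lambda^2$. From here on the constants are independent of $\lambda$, and the error terms are uniform for bounded $\tau$ and $u$. With $\mb e=\bar\phi/|\bar\phi|$, we use the trial Hamiltonian
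\beq
H'=\frac12(\tilde\phi,-\Delta\tilde\phi)+4u\,(\mb e\cdot\tilde\phi,\cL\,\mb e\cdot\tilde\phi)+\sqrt V\,(\lambda|\bar\phi|^2-u)^2 .
\label{eq:trial}
\eeq
At fixed $\bar\phi$ it is Gaussian, with a determinant independent of $\mb e$. The integral over $\bar\phi$ contributes only $O(\ln V)$ to $\ln Z'$. Thus
\[
-V^{-1}\ln Z'\to f_0+\frac12\int_{\mb k}\ln\big(1+8u\cL/\omega\big).
\]
As $\lambda\to0$ we have $m\to0$, and by (\ref{eq:L}) and dominated convergence this integral tends to the one in (\ref{eq:U}).

Consider either the trial state with any $u$, or the true state with $u=\lambda R(r)$. In both cases, for large $L$,
\[
\av{|\tilde\phi_x|^4}\le C,\qquad \av{(\lambda|\bar\phi|^2-u)^2}\le C\lambda^2 .
\]
For the true state this follows from (\ref{eq:IR}), the identity $|\bar\phi|^2=\bar\rho-\overline{|\tilde\phi|^2}$, and the convergence of $\bar\rho$. We now use $\rho_x=|\bar\phi|^2+2\bar\phi\cdot\tilde\phi_x+|\tilde\phi_x|^2$ and $(\sqrt\lambda|\bar\phi|-\sqrt u)^4\le(\lambda|\bar\phi|^2-u)^2$. The Schwarz inequality gives, in root mean square,
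\[
\sqrt\lambda\,(\rho_x-|\bar\phi|^2)=2\sqrt u\;\mb e\cdot\tilde\phi_x+O(\sqrt\lambda),\qquad \lambda\rho_x=u+O(\sqrt\lambda).
\]
The operator $\cL$ is bounded and annihilates constants, and the last term of (\ref{eq:trial}) is negligible per site. In both states, therefore,
\[
V^{-1}\av{H-H'}=\tfrac12\tau u+vu^2+O(\sqrt\lambda).
\]
The two inequalities (\ref{eq:GB}) become
\beq
U_\tau(\lambda R)-o(1)\le f(\lambda\tau)-f_0\le U_\tau(u)+o(1)\qquad(u\ge0),
\label{eq:sandwich}
\eeq
where the left one requires $\lambda R$ to stay bounded.

To check that it does, note that $\overline{\rho^2}\ge\bar\rho^2\ge|\bar\phi|^4$. Hence
\[
H\ge\tfrac12(\tilde\phi,-\Delta\tilde\phi)-V\tau^2/(8v)+\tfrac12Vg|\bar\phi|^4 ,
\]
so $f-f_0\ge-\tau^2/(8v)$. The right inequality of (\ref{eq:sandwich}) at $u=0$ gives $f-f_0\le o(1)$. Since $f$ is concave, these bounds control its slope $df/d\tau=\lambda R/2$ on bounded intervals, uniformly in $\lambda$.

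Equation (\ref{eq:sandwich}) proves the formula for the limiting free energy. It also shows that every limit point of $\lambda R$ minimizes $U_\tau$, even if the value of $r/\lambda$ only converges to $\tau$. By (\ref{eq:IR}), $\lambda M^2$ lies between the one-sided limits of $\lambda R$ up to $O(\lambda)$. So it converges to the minimizer whenever that is unique.

The order of the transition is decided by
\[
U_\tau''(u)=2v-32\int_{\mb k}\frac{q^2}{(1+8uq)^2},
\]
which increases strictly from $2(v-v_t)$ to $2v$. If $v<v_t$, then $U_\tau$ is first concave and then convex. The function $U_0(u)/u$ then has a unique minimizer $u_t>0$, and we call its minimum value $-\tau_t/2$. The minimizer of $U_\tau$ is $0$ for $\tau>\tau_t$ and exceeds $u_t$ for $\tau<\tau_t$. At $\tau_t$ the minimizers are exactly $0$ and $u_t$.

Consequently, for small $\varepsilon>0$ and all sufficiently small $\lambda$, the monotone function $\lambda R$ takes no value in $[\varepsilon,u_t-\varepsilon]$ for $|\tau-\tau_t|\le1$, but takes values on both sides of this interval. It must jump from $o(1)$ to $u_t+o(1)$ as $r$ decreases through a point $\lambda[\tau_t+o(1)]$, and so must $\lambda M^2$. If $v\ge v_t$, then $U_\tau$ is strictly convex, and its minimizer is continuous in $\tau$. This completes the proof of (B).

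For $v\ge v_t$ the minimizer vanishes when $\tau\ge\tau_c=-8\int_{\mb k}q$. Below $\tau_c$, the condition $U'_\tau=0$ gives the exact limiting equation of state
\beq
\tau_c-\tau=4(v-v_t)\,u+512\,u^2\int_{\mb k}\frac{q^3}{1+8uq},\qquad u=\lim_{\lambda\to0}\lambda M^2 .
\label{eq:eos}
\eeq
Write $\sqrt u\propto(\tau_c-\tau)^\beta$. For $v>v_t$ the last term is $o(u)$, and $\beta=1/2$.

Now let $d=3$. Since $q\simeq|\mb k|^{-2-2\sigma}$ at small $\mb k$, the threshold $v_t$ is finite precisely when $\sigma<-1/4$. For $-1/4\le\sigma<0$ there is thus a first-order transition at every fixed $v$, once $\lambda$ is small. For $\sigma<-1/4$ the limiting first-order line ends at $v=v_t$. As $u\to0$, the integral in (\ref{eq:eos}) stays finite if $\sigma<-1/2$ and grows as $\ln(1/u)$ if $\sigma=-1/2$. If $-1/2<\sigma<-1/4$, rescaling $\mb k$ by $u^{1/(2+2\sigma)}$ shows that it grows as $u^{3/(2+2\sigma)-3}$. At $v=v_t$ we obtain
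\beq
\beta=\begin{cases}\dfrac14, & -1\le\sigma\le-\frac12,\\[8pt] \dfrac{1+\sigma}{1-2\sigma}, & -\frac12<\sigma<-\frac14,\end{cases}
\label{eq:beta}
\eeq
with a logarithmic correction at $\sigma=-1/2$. These exponents describe the limit in which $\lambda\to0$ is taken before $\tau\to\tau_c$. We do not claim that they are the asymptotic exponents at fixed $\lambda$.

These results show what each of the earlier arguments leaves out. In Ref.\ \cite{Reply} the box diagram $\Pi_c$ is discarded because it does not reproduce the momentum dependence of the bare vertex. Evaluated at zero external momenta, with $r=m=0$ and over the whole zone, it equals $-16\lambda^2\int_{\mb k}q^2$. Condition (\ref{eq:vt}) is therefore exactly $g+\Pi_c<0$, so the discarded diagram decides the order of the transition.

Diehl \cite{Diehl16} pointed out that this diagram must be kept. However, irrelevance of the nonlocal vertex near the standard fixed point does not imply that the model flows to that fixed point. Statement (A) shows that for small $m$ there is no magnetic critical point for it to describe. This does not conflict with his $\epsilon$ expansion. Nor does it conflict with his limit $n\to\infty$ at fixed $m$, since our $m_0$ depends on $n$ and $\lambda$.

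The physical mechanism is that of Coleman and Weinberg \cite{CW73} and of Halperin, Lubensky and Ma \cite{HLM74}, with the amplitude mode of $\phi$ in the role of the gauge field. The closest rigorous results that we know concern first-order transitions in diluted \cite{CSZ00} and in strongly nonlinear \cite{vES02} $n$-vector models, both proved by reflection positivity. The idea of using an infrared bound to confine an observable to the near-minima of a simple function, as in (\ref{eq:nearmin}), is due to Biskup and Chayes \cite{BC03}. The main additional ingredient here is the strict inequality (\ref{eq:gain}). It controls the entire paramagnetic phase for all $n$ and $\lambda$, without a high-temperature expansion.

Our results have definite limits. They use the lattice cutoff, for which reflection positivity holds, and they say nothing about $\sigma>0$ or $\sigma<-1$. The proof of (A) does not give a realistic value of $m_0$. In (B), the magnetization on the high-temperature side is shown to vanish only on the scale $\lambda^{-1/2}$, and continuity for $v\ge v_t$ is established only in the limit.

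Finally, we return to the manganites. For the unscreened model of Ref.\ \cite{Singh15a}, with $m=0$ and $-1\le\sigma<0$, the bound (\ref{eq:free}) remains valid and excludes order for all $r>0$, while (\ref{eq:box}) with $R\to\infty$ gives $Z=\infty$ for $r<0$. Screening is thus needed to stabilize a ferromagnetic phase, and weak screening makes the transition into it discontinuous. The one-loop exponents of Refs.\ \cite{Singh15b,Reply} cannot describe that regime. At weak coupling and $\sigma<-1/4$, the model instead has a first-order line ending at a point where $\beta$ is given by (\ref{eq:beta}) and ranges from $1/4$ up to $1/2$. First-order magnetic transitions and their end points are observed in manganites \cite{Sarkar09}, but whether Eq.\ (\ref{eq:H}) is the right microscopic description of them is a separate question.

\end{document}
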